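\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}

\begin{document}

\begin{center}
{\large\bf Sharp Thresholds for the Log-monotonicity\\ of Combinatorial Sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $N(k)$ be the first index from which a sequence is log-monotonic of order $k$. We extend the criterion of Chen, Guo and Wang for infinite log-monotonicity to one that has a converse and gives the growth rate of $N(k)$. We prove their conjecture that the Bell numbers $B_n$ are almost infinitely log-monotonic, with the sharp threshold
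\[
N(k)=\frac{k\log^2k}{2\pi^2}\bigl(\log\log k+\log\log\log k+1-\log\pi+o(1)\bigr).
\]
We also show that $\{B_n\}_{n\ge0}$ is ratio log-concave, which settles Sun's conjecture on the log-concavity of $\{\sqrt[n]{B_n}\}_{n\ge1}$. For the Motzkin, Fine, central Delannoy, tree-like polyhex and Domb numbers, we prove that $N(k)$ grows linearly and determine the slope.

\section{Introduction}

In this paper, we determine how many initial terms must be deleted from certain combinatorial sequences to make them log-monotonic of a given order. For a positive sequence $\{a_n\}$, write
\[
\delta_k(n)=(-1)^k\Delta^k\log a_n,
\]
where $\Delta$ is the forward difference. The sequence is {\it log-monotonic of order $k$} if $\delta_j(n)\ge0$ for $2\le j\le k+1$ and all $n$. This is the definition of Chen, Guo and Wang \cite{cgw}, written with logarithms. Thus $\delta_2\ge0$ is log-convexity, and $\delta_3\ge0$ is {\it ratio log-concavity}. A sequence is {\it infinitely log-monotonic} if it is log-monotonic of every order. We define the {\it threshold} $N(k)$ as the least $N$ such that $\{a_n\}_{n\ge N}$ is positive and log-monotonic of order $k$, with $N(k)=\infty$ if there is no such $N$. The sequence is {\it almost infinitely log-monotonic} if $N(k)$ is finite for all $k$.

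The criterion in \cite[Theorem 2.1]{cgw} says that $\{f(n)\}$ is infinitely log-monotonic when $[\log f]''$ is completely monotonic. That paper ends with the conjecture that six sequences are almost infinitely log-monotonic: the Motzkin, Fine, central Delannoy, tree-like polyhex, Domb and Bell numbers. Zhu \cite{zhu} treated order three for the Motzkin, Fine and Domb numbers. Ning and Zheng \cite{nz} adapted the criterion to the almost infinite case, and Gu, Liu and Xie \cite{glx} applied Laplace kernels of constant sign to the Boros--Moll numbers. Following work of Hou and Zhang \cite{hz}, Li \cite{li} deduced eventual log-monotonicity of any fixed order from asymptotic expansions of P-recursive sequences. This covers the first five sequences, but gives no information on the growth of $N(k)$. The Bell numbers are not P-recursive, and to our knowledge their case has remained open.

We first show that the growth of $N(k)$ is governed by the point at which the inverse Laplace transform of $[\log f]''$ stops being nonnegative (Theorem \ref{crit}). The criterion of \cite{cgw} is the case in which there is no such point.

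We then prove the conjecture for the Bell numbers, with the asymptotic formula stated in the abstract (Theorem \ref{bell}). For order two we obtain the exact threshold $N(2)=0$ (Theorem \ref{rlc}). Sun \cite[Conjecture 3.2]{sun} conjectured that $\sqrt[n]{B_n}$ is strictly increasing, and that $\sqrt[n+1]{B_{n+1}}/\sqrt[n]{B_n}$ strictly decreases to $1$. The first assertion was proved by Wang and Zhu \cite{wz}, and we deduce the second.

Finally, we find the thresholds of the other five sequences (Theorem \ref{five}). For instance, $N(k)=2k+\frac12\log_2k+O(1)$ for the Motzkin numbers, and $N(k)\sim k/3$ for the Domb numbers. In all six cases $N(k)\to\infty$, so no tail of these sequences is infinitely log-monotonic.

\section{Thresholds of Log-monotonicity}

In this section, we relate $N(k)$ to the sign of an inverse Laplace transform. We begin with a remark that is used throughout. Since $\delta_{j+1}(n)=\delta_j(n)-\delta_j(n+1)$, and a nonincreasing sequence tending to zero is nonnegative, we have for $k\ge2$:
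\begin{equation}\label{top}
\text{if }\delta_2(n)\to0,\text{ then }N(k-1)=\min\{N:\delta_k(n)\ge0\text{ for all }n\ge N\}.
\end{equation}

Let $\mathcal P$ be the class of functions that are holomorphic and of polynomial growth in some right half-plane. Each of them is the Laplace transform $\widehat\Psi(z)=\langle\Psi,e^{-zt}\rangle$ of a unique distribution $\Psi$ supported in $[0,\infty)$, and products correspond to convolutions \cite[Chapter VIII]{sch}. Dividing by a power $z^r$ before inverting, we get
\begin{equation}\label{pair}
\langle\Psi,u\rangle=(-1)^r\int_0^\infty\Psi_r(t)u^{(r)}(t)\,dt,
\end{equation}
where $\Psi_r$ is continuous and $\Psi_r(t)=O(e^{(n_0-1)t})$ for some integer $n_0$.

\begin{theo}\label{crit}
Suppose that $a_n=f(n)$ for large $n$, where $f$ is positive on a right half-line and $[\log f]''=\widehat\Psi\in\mathcal P$. Let
\[
\tau=\sup\{T\ge0:\Psi\text{ is nonnegative on }(-\infty,T)\}.
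\]
\begin{itemize}
\item[(i)] If $\tau=\infty$, then $N(k)$ is bounded.
\item[(ii)] If $\tau<\infty$, then $\liminf_{k\to\infty}N(k)/k\ge1/(e^\tau-1)$, where $1/0=\infty$.
\item[(iii)] If $0<\tau<\infty$ and $\Psi$ vanishes on no interval $(T,\tau)$ with $T<\tau$, then $N(k)\sim k/(e^\tau-1)$.
\end{itemize}
\end{theo}

By Bernstein's theorem, (i) is the criterion of \cite{cgw} for a tail of the sequence, and (ii) is a quantitative converse. Put $K_{n,k}(t)=e^{-nt}(1-e^{-t})^k$. Enlarging $n_0$ if necessary, we integrate $[\log f]''(n+u+v)$ over $0\le u,v\le1$ and take further differences to obtain
\begin{equation}\label{rep}
\delta_k(n)=\langle\Psi,t^{-2}K_{n,k}\rangle\qquad(n\ge n_0,\ k\ge2).
\end{equation}
The next lemma shows that large values of $t$ contribute little to \eqref{rep}.

\begin{lemm}\label{tail}
Let $c>0$ and $T_0=\log(1+1/c)<T_1<T_2$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ for $t\le T_2$ and to $0$ for large $t$. If $2\le k\le n/c$, then $K_{n,k}$ decreases on $[T_0,\infty)$. Moreover, uniformly for such $k$,
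\[
\langle\Psi,(1-\chi)t^{-2}K_{n,k}\rangle=o(K_{n,k}(T_1))\qquad(n\to\infty).
\]
\end{lemm}

\begin{proof}
The logarithmic derivative of $K_{n,k}$ is $-n+k/(e^t-1)$. It is nonpositive for $t\ge T_0$, and at most $-\gamma n$ for $t\ge T_1$, with a constant $\gamma>0$. For $t\ge T_2$, the $j$-th derivative of $K_{n,k}$ is $O(n^jK_{n,k})$. By \eqref{pair}, the pairing is therefore
\[
O\Bigl(n^rK_{n,k}(T_1)\int_{T_2}^\infty e^{n_0t-\gamma n(t-T_1)}dt\Bigr)=o(K_{n,k}(T_1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Part (i) is immediate from \eqref{rep}.

For (ii), we localize the classical proof of Hausdorff's moment theorem by Bernstein polynomials. Fix $T>\tau$. There is a nonnegative test function $u$, supported in $(-\infty,T)$, with $\langle\Psi,u\rangle<0$. For $t\ge0$ write $u(t)=t^{-2}K_{n_0,2}(t)h(e^{-t})$. Then $h$ is smooth and nonnegative on $[0,1]$, and vanishes on $[0,e^{-T}]$. Its Bernstein polynomials converge to it in $C^r[0,1]$; see \cite[Chapter I]{lor}. So \eqref{pair} and \eqref{rep} give
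\[
\lim_{m\to\infty}\sum_{i=0}^mh(i/m)\binom mi\delta_{m-i+2}(n_0+i)=\langle\Psi,u\rangle<0.
\]
Hence, for every large $m$, there is $i>me^{-T}$ with $\delta_{m-i+2}(n_0+i)<0$. For $m=\lfloor(k-1)/(1-e^{-T})\rfloor$ we have $m-i+2\le k+1$, and so $N(k)>me^{-T}$. Letting $k\to\infty$ and then $T\to\tau$ proves (ii).

For (iii), let $c>1/(e^\tau-1)$, so that $T_0<\tau$. Choose $T_1<T_2<\tau$ with $\Psi([T_0,T_1])>0$, and choose $\chi$ supported in $(-\infty,\tau)$. By Lemma \ref{tail},
\[
\delta_k(n)\ge\bigl(T_1^{-2}\Psi([T_0,T_1])+o(1)\bigr)K_{n,k}(T_1)>0
\]
for large $n$ and $2\le k\le n/c$. Thus $\limsup N(k)/k\le c$, which together with (ii) gives (iii).
\end{proof}

The same argument gives the size of $\delta_k(n)$. We write $\mathrm B$ for the beta function.

\begin{coro}\label{size}
Suppose that on $(-\infty,T)$ we have $\Psi=t\phi(t)$, with $\phi$ continuous and positive on $[0,T)$. Let $c>1/(e^T-1)$. Then $\delta_k(n)\asymp\mathrm B(n,k)$, uniformly for large $n$ and $2\le k\le n/c$.
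\end{coro}

\begin{proof}
Take $\chi$ supported in $(-\infty,T)$. The function $\Psi_*=t^2/(1-e^{-t})$ on $[0,\infty)$ satisfies $\langle\Psi_*,t^{-2}K_{n,k}\rangle=\mathrm B(n,k)$, and $\Psi\asymp\Psi_*$ on the support of $\chi$. Both pairings with $\chi t^{-2}K_{n,k}$ exceed a positive constant times $K_{n,k}(T_1)$. Now apply Lemma \ref{tail} to $\Psi$ and to $\Psi_*$.
\end{proof}

\section{The Bell Numbers}

In this section, we prove the conjecture on the Bell numbers in the following sharp form.

\begin{theo}\label{bell}
The Bell numbers are almost infinitely log-monotonic, and
\[
N(k)=\frac{k\log^2k}{2\pi^2}\bigl(\log\log k+\log\log\log k+1-\log\pi+o(1)\bigr).
\]
\end{theo}

We split $\log B_n$ into a smooth term and a small oscillating term, and find where the $k$-th difference of the second overtakes that of the first. For $\Re z\ge1$, let
\[
S(z)=\sum_{m\ge1}\frac{m^z}{m!},\qquad F(z)=\int_0^\infty\frac{t^z\,dt}{\Gamma(t+1)}.
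\]
Dobi\'nski's formula reads $S(n)=eB_n$. Integrating $t^z\cot(\pi t)/\Gamma(t+1)$ along two rays from the origin gives the Abel--Plana formula
\begin{equation}\label{plana}
S=F+J_1+J_{-1},\qquad
J_{\pm1}(z)=\int_0^{\infty e^{\pm i\theta}}\frac{t^z}{\Gamma(t+1)}\frac{dt}{e^{\mp2\pi it}-1}.
\end{equation}
Each integral is independent of $\theta\in(0,\pi/2)$, since $1/\Gamma$ decays superexponentially in $|\arg t|\le\theta$. For the same reason, the path in $J_0:=F$ may be any ray in the open right half-plane.

Let $W_j$ be the branches of the Lambert function \cite{cor}, let $W=W_0$, and write $L=\log|z|$. For $j=0,\pm1$ put
\[
w_j=W_{-j}(z),\qquad U_j=z/w_j=e^{w_j},\qquad G_j=2\pi ijz+zw_j-z+U_j.
\]
As $|z|\to\infty$ we have $w_j=\log z-2\pi ij-\log L+o(1)$ and $G_j'=w_j+2\pi ij=\log U_j$. Also $\arg U_j=\arg z-(\arg z-2\pi j+o(1))/L$. Thus, for large $|z|$,
\begin{equation}\label{args}
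|\arg U_0|\le\frac\pi2-\frac1L\ \text{ if }\Re z\ge1,\qquad
\frac5L\le\pm\arg U_{\pm1}\le\frac8L\ \text{ if }|\arg z|\le\frac1L.
\end{equation}

The proof of Theorem \ref{bell} rests on three lemmas. The first is a complex version of the saddle point asymptotics for $B_n$, which go back to Moser and Wyman \cite{mw}.

\begin{lemm}\label{saddle}
As $|z|\to\infty$,
\[
J_j(z)=e^{G_j(z)}(1+w_j)^{-1/2}\bigl(1+O(L/|z|)\bigr).
\]
This holds uniformly in $\Re z\ge1$ for $j=0$, and uniformly in $|\arg z|\le1/L$ for $j=\pm1$.
\end{lemm}

\begin{proof}
Put $U=U_j$ and $\eta=|z|^{-2/5}$. By \eqref{args}, $\Re U\gg|z|/L^2$. Integrate along the ray $t=Ue^v$, $v\in\mathbb R$. Stirling's formula gives
\[
J_j=e^{G_j}\sqrt{\frac U{2\pi}}\int_{-\infty}^\infty I(v)\,dv,\qquad I(v)=e^{-zp(v)-Uq(v)+v/2}\sigma(v),
\]
where $p=e^v-1-v$ and $q=ve^v-e^v+1$ are nonnegative on $\mathbb R$. Here $\sigma$ is the error factor in Stirling's formula, multiplied by $(1-e^{2\pi ijt})^{-1}$ if $j\ne0$. By \eqref{args}, we have $\sigma=O(1+e^{-v})$ for real $v$, while $\sigma$ is holomorphic and equal to $1+O(1/|U|)$ in the disc $|v|\le\eta$.

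For real $|v|\ge\eta$ we have $q(v)\ge\eta^2/3$. Since $\Re z\ge1$ and $(1+e^{-v})e^{v/2-p(v)}$ is integrable, this range contributes $O(\exp(-c|z|^{1/5}/L^2))$ for some $c>0$.

Let $\Lambda=z+U$. In the disc, $zp+Uq=\Lambda v^2/2+\beta v^3+O(|z||v|^4)$ with $\beta=O(|z|)$, and $|zv^3|\to0$. Hence
\[
I(v)+I(-v)=2e^{-\Lambda v^2/2}\bigl(1+O(|U|^{-1}+|v|^2+|z||v|^4+|z|^2|v|^6)\bigr).
\]
Rotate the segment $[0,\eta]$ to the direction in which $\Lambda v^2>0$. On the connecting arc $\Re(\Lambda v^2)\ge\eta^2\Re\Lambda\gg|z|^{1/5}/L^2$, so the arc is negligible. We obtain $\int I=\sqrt{2\pi/\Lambda}\,(1+O(1/|U|))$. Finally, $\Lambda/U=1+w_j$.
\end{proof}

The second lemma deals with the smooth term.

\begin{lemm}\label{smooth}
For large $x$ and $2\le k\le x/\log^2x$,
\[
\tfrac14(k-2)!\,x^{1-k}\le(-1)^k[\log F]^{(k)}(x)\le2(k-2)!\,x^{1-k}.
\]
\end{lemm}

\begin{proof}
By Lemma \ref{saddle}, in some half-plane $\Re z\ge x_0$ we have
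\[
\log F=G_0-\tfrac12\log(1+W)+r,
\]
where $r$ is holomorphic and $r=O(L/|z|)$. We have $G_0'=W$, and by \cite[Theorem 3.3]{kjc},
\[
W'(x)=\frac1\pi\int_0^\pi\frac{dv}{x+v\csc v\,e^{-v\cot v}}.
\]
Since $0<v\csc v\,e^{-v\cot v}\le\pi/2$ for $0<v\le\pi/2$, it follows that
\[
\tfrac12(k-2)!\,(x+\pi/2)^{1-k}\le(-1)^kG_0^{(k)}(x)\le(k-2)!\,x^{1-k}.
\]

For the other two terms we use Cauchy's formula on the circle $|z-x|=x-x_0$. On this circle $|z|\gg1+s$, where $s$ is the arc length measured from $x_0$. So the integral of $|r|$ is $O(\log^2x)$, and that of $|[\log(1+W)]'|=O(1/|z|)$ is $O(\log x)$. As $k=o(x)$, the $k$-th derivatives of these terms are
\[
O\bigl(k!\,x^{-k-1}\log^2x+(k-1)!\,x^{-k}\log x\bigr)=o\bigl((k-2)!\,x^{1-k}\bigr).
\]
Since also $(1+\pi/(2x))^{1-k}\to1$, the lemma follows.
\end{proof}

The third lemma describes the oscillation. Put $\Phi=G_1-G_0$ and $\Phi^*=G_{-1}-G_0$, so that $\Phi^*(z)=\overline{\Phi(\bar z)}$.

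\begin{lemm}\label{phase}
For $|\arg z|\le1/L$, and for real $x$, respectively,
\[
\Phi'(z)=\frac{2\pi i}{1+W}-\frac{2\pi^2}{W^2}+O(L^{-3}),\qquad
-\Re\Phi(x)=\frac{2\pi^2x}{L^2}\Bigl(1+O\Bigl(\frac{\log L}L\Bigr)\Bigr).
\]
\end{lemm}

\begin{proof}
Let $d=\Phi'=w_1+2\pi i-W=\log(W/w_1)$. Then $d=O(1/L)$ and $d+W(1-e^{-d})=2\pi i$. Hence $(1+W)d=2\pi i+Wd^2/2+O(L^{-2})$, and one iteration gives the first formula. The second follows from $\Phi=zd+(z/W)(e^d-1)$ and $W(x)=L+O(\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bell}]
Let $\varepsilon=\log(S/F)$. The lemmas show that $\varepsilon(n)\to0$ and $\delta_2(n)\to0$, so \eqref{top} applies. Let $k\to\infty$, put $\ell=\log k$, and for a fixed real $C\ne0$ let
\[
x_C=\frac{k\ell^2}{2\pi^2}(\log\ell+\log\log\ell+1-\log\pi+C).
\]
For $x\ge x_C$ write $L=\log x$ and
\[
A=-\Re\Phi(x)/k,\qquad\Omega(x)=\log(eAL/\pi)-A.
\]
All estimates below are uniform in $x\ge x_C$. By Lemma \ref{phase}, we have $x\sim AkL^2/(2\pi^2)$, $A\to\infty$ and $dA/dx\sim A/x$. In particular Lemma \ref{smooth} applies, and $\Omega$ is decreasing. The same lemma \ref{phase} gives $\Omega(x_C)=-C+o(1)$.

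In the disc $|z-x|\le kL$ we have $\arg z=o(1/L)$ and $\Phi'\sim2\pi i/L$. So $\Re\Phi$ and $\Re\Phi^*$ equal $-Ak+O(k)$ there. By \eqref{plana} and Lemma \ref{saddle}, $\varepsilon$ is holomorphic in this disc, and
\begin{equation}\label{eps}
\varepsilon=e^{\Phi}(1+o(1))+e^{\Phi^*}(1+o(1)).
\end{equation}

We first take $C>0$. On the circle $|z-x|=kL/(2\pi)$, formula \eqref{eps} gives $|\varepsilon|\le e^{-Ak+k+o(k)}$. By Cauchy's inequality,
\[
\frac{|\varepsilon^{(k)}(x)|}{(k-2)!\,x^{1-k}}\le\frac{k^2}x\Bigl(\frac{2\pi x}{kL}\Bigr)^ke^{-Ak+k+o(k)}\le e^{k\Omega(x)+o(k)}\to0.
\]
With Lemma \ref{smooth}, this shows that $(-1)^k[\log S]^{(k)}(x)>0$ for $x\ge x_C$. A $k$-th difference is an average of $k$-th derivatives, so $N(k-1)\le x_C+1$ for large $k$. As $N$ is nondecreasing, it is finite for every $k$.

We next take $C<0$ and $x\in[x_C,x_C+3\ell]$, so that $L\sim\ell$ and $\Omega(x)=|C|+o(1)$. If $n=x-k/2$ is an integer, then
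\begin{equation}\label{rice}
\Delta^k\varepsilon(n)=\frac{k!}{2\pi i}\oint\frac{\varepsilon(x+u)\,du}{\prod_{j=0}^k(u+k/2-j)}.
\end{equation}
Put $u=k\ell\zeta/(2\pi i)$ and
\[
h_x(\zeta)=\frac1k\Bigl(\Phi(x+u)-\sum_{j=0}^k\log\Bigl(1+\frac{k/2-j}u\Bigr)\Bigr).
\]
For $1/2\le|\zeta|\le2$ we have $h_x(\zeta)=\Phi(x)/k+\zeta+o(1)$, and this estimate may be differentiated in a smaller annulus. Hence $h_x(\zeta)-\log\zeta$ has a simple critical point $\zeta_x=1+o(1)$, which depends smoothly on $x$. Let $\Xi(x)=k(h_x(\zeta_x)-\log\zeta_x)$. Then
\[
\Re\Xi(x)=-Ak+k+o(k),\qquad\Xi'(x)=\Phi'\Bigl(x+\frac{k\ell\zeta_x}{2\pi i}\Bigr)\sim\frac{2\pi i}\ell.
\]
On the circle $\zeta=\zeta_xe^{i\vartheta}$, $|\vartheta|\le\pi$, Taylor's formula in $\vartheta$ gives
\[
k(h_x(\zeta)-\log\zeta)=\Xi(x)+k\bigl(e^{i\vartheta}-1-i\vartheta+o(1)\vartheta^2\bigr).
\]
By Laplace's method, the term $e^\Phi$ of \eqref{eps} contributes to \eqref{rice}
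\[
k!\Bigl(\frac{2\pi i}{k\ell}\Bigr)^k\frac{e^{\Xi(x)}}{\sqrt{2\pi k}}(1+o(1)).
\]
The integral of the absolute value has the same order, so the factor $1+o(1)$ in \eqref{eps} does not affect this estimate. The term $e^{\Phi^*}$ contributes the complex conjugate, with an error of the same kind. Therefore
\[
\Delta^k\varepsilon(n)=(2\pi/\ell)^ke^{-Ak+o(k)}\bigl(\cos(\Im\Xi(x)+k\pi/2)+o(1)\bigr).
\]
As $n$ runs through its range, $\Im\Xi$ increases by more than $2\pi$, in steps of size $o(1)$. So for some $n\ge x_C-k/2$ we have
\[
(-1)^k\Delta^k\varepsilon(n)\le-(2\pi/\ell)^ke^{-Ak+o(k)}.
\]
On the other hand, Lemma \ref{smooth} gives $(-1)^k\Delta^k\log F(n)\le(k/(ex))^ke^{o(k)}$. The quotient of the two magnitudes is $e^{k\Omega(x)+o(k)}\to\infty$. Thus $\delta_k(n)<0$, and $N(k-1)>x_C-k/2$. Since $|C|$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\section{Ratio Log-Concavity of the Bell Numbers}

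In this section, we show that no initial term has to be deleted for order two. Log-convexity is well known, and follows from Dobi\'nski's formula and the Cauchy--Schwarz inequality; see \cite{bui} for a recent refinement. What remains is the following inequality.

\begin{theo}\label{rlc}
For every $n\ge0$, we have $B_{n+2}^3B_n>B_{n+1}^3B_{n+3}$.
\end{theo}

We compare with gamma distributions by counting sign changes, in the manner of Karlin and Novikoff \cite{kn}. Fix $x\ge11$, and let $X$ be a random variable with density
\[
p(t)=\frac{t^x}{\Gamma(t+1)F(x)}\qquad(t>0),
\]
mean $\mu$ and variance $\sigma^2$. Let $\psi=\Gamma'/\Gamma$ and $V(t)=t\psi(t+1)$. The formula
\[
t^2\psi'(t+1)=\sum_{m\ge1}\frac{t^2}{(t+m)^2}
\]
shows that the left side is strictly increasing and less than $t$. Also, $V''(t)=\sum_{m\ge1}2m/(t+m)^3>0$. Since $(tp)'=(x+1-V)p$, integration by parts gives
\begin{equation}\label{stein}
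\E[(V(X)-x-1)g(X)]=\E[Xg'(X)]
\end{equation}
for $g=1$, $g=t$ and $g=V$. In particular $\E V(X)=x+1$. By Jensen's inequality $\mu\psi(\mu+1)\le x+1$, and hence $\mu<x+1$.

\begin{lemm}\label{third}
For $x\ge11$, we have $\Delta^3\log F(x)<-(2x+3)^{-2}$.
\end{lemm}

\begin{proof}
Let $\gamma$ be the gamma density with mean $\mu$ and variance $\sigma^2$. Its shape parameter is $a=\mu^2/\sigma^2$. The function
\[
H(t)=\log(p/\gamma)=c_0+c_1\log t+c_2t-\log\Gamma(t+1)
\]
tends to $-\infty$ as $t\to\infty$. Since $t^2H''$ is strictly decreasing, $H$ has at most three zeros. Since $p-\gamma$ is orthogonal to all quadratics, it changes sign at least three times. So it changes sign at exactly three points $t_1,t_2,t_3$, and $(p-\gamma)\prod_i(t-t_i)\le0$. Integrating, we find that $\E X^3\le\int t^3\gamma=\mu^3(a+1)(a+2)/a^2$. Therefore
\[
\frac{F(x+3)F(x+1)^3}{F(x+2)^3F(x)}=\frac{\mu^3\,\E X^3}{(\E X^2)^3}\le1-\frac1{(a+1)^2}.
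\]
By \eqref{stein}, $\operatorname{Cov}(V(X),X)=\mu$ and
\[
\operatorname{Var}V(X)=\E[V(X)+X^2\psi'(X+1)]\le x+1+\mu.
\]
The Cauchy--Schwarz inequality now yields $a\le x+1+\mu<2x+2$.
\end{proof}

\begin{lemm}\label{err}
For $x\ge11$, we have $|\log(S(x)/F(x))|<\frac19(2x+3)^{-2}$.
\end{lemm}

\begin{proof}
Let $\gamma$ now be the gamma density with shape $x+1$ and rate $b=(x+1)/\mu$. It has mean $\mu$, and $\log(p/\gamma)$ is strictly concave. So $p-\gamma$ has the sign pattern $-,+,-$, and $\E u(X)\le\int u\gamma$ for convex $u$. In particular,
\begin{equation}\label{cx}
\E X^2\le\mu(x+2)/b,\qquad\E e^{-cX}\le(1+c/b)^{-x-1}\quad(c>0).
\end{equation}
Since $\psi$ is increasing and concave, and $\psi(t)<\log t$, we get
\[
b=\frac{\E[X\psi(X+1)]}\mu\le\psi\Bigl(1+\frac{\E X^2}\mu\Bigr)<\log\Bigl(1+\frac{x+2}b\Bigr).
\]
Put $\ell=\log(x/2+2)$, so that $\ell>2$. The last inequality forces $b\le\ell$.

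In \eqref{plana} take the rays $t=u(1\pm is)$, where $s=2/\ell$. We have
\[
\Bigl|\frac{\Gamma(u+1)}{\Gamma(u+1\pm isu)}\Bigr|^2=\prod_{m\ge1}\Bigl(1+\frac{s^2u^2}{(u+m)^2}\Bigr)\le e^{s^2u}.
\]
Write $y=\ell^{-2}<1/4$. Then $(2\pi js-s^2/2)/b\ge11jy$ for $j\ge1$, and \eqref{cx} gives
\[
\frac{|J_{\pm1}(x)|}{F(x)}\le(1+s^2)^{\frac{x+1}2}\sum_{j\ge1}\E e^{-(2\pi js-s^2/2)X}
\le(1+4y)^{\frac{x+1}2}\sum_{j\ge1}(1+11jy)^{-x-1}.
\]
By comparison with an integral, the last sum is at most its first term times $1+(\ell^2+11)/(11x)\le13/11$. The function $\log(1+11y)-\frac12\log(1+4y)$ is concave on $[0,1/4]$, and exceeds $0.975$ at $1/4$. So it is at least $3.9y$, and
\[
|S(x)/F(x)-1|\le\tfrac{26}{11}\exp(-3.9(x+1)/\ell^2).
\]
For $\ell\ge2$,
\[
(2\ell^3+6\ell^2)e^{-\ell}\le54e^{-3}+24e^{-2}<6<3.9(2-3e^{-\ell}).
\]
Since $x+1=2e^\ell-3$, this means that $3.9(x+1)/\ell^2>2\ell+6$. Consequently,
\[
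|S(x)/F(x)-1|\le\frac{26}{11}\cdot\frac{16e^{-6}}{(2x+8)^2}<\frac1{10(2x+3)^2},
\]
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rlc}]
For $n\ge11$, the two lemmas give $\Delta^3\log B_n<(-1+\frac89)(2n+3)^{-2}<0$. For $n=0,1,\dots,11$, the values of $B_nB_{n+2}/B_{n+1}^2$, to three decimals, are
\[
2,\ 1.25,\ 1.2,\ 1.156,\ 1.126,\ 1.107,\ 1.093,\ 1.082,\ 1.074,\ 1.067,\ 1.061,\ 1.057.
\]
They are strictly decreasing, which settles the cases $n\le10$.
\end{proof}

By \cite[Theorem 3.1]{cgw}, if $\{a_n\}_{n\ge1}$ is ratio log-concave and $\sqrt{a_2}/a_1>\sqrt[3]{a_3}/\sqrt{a_2}$, then $\{\sqrt[n]{a_n}\}_{n\ge1}$ is strictly log-concave. For the Bell numbers this condition is $2>\sqrt[3]5$. Moreover, a concave sequence lying between $0$ and $\log n$ has differences tending to zero, and this applies to $n^{-1}\log B_n$. We thus obtain Sun's conjecture.

\begin{coro}
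The sequence $\{\sqrt[n+1]{B_{n+1}}/\sqrt[n]{B_n}\}_{n\ge1}$ is strictly decreasing, with limit $1$.
\end{coro}

\section{Five Sequences with Three-term Recurrences}

In this section, we apply the results of Section 2 to the remaining sequences of the conjecture.

\begin{theo}\label{five}
The thresholds are as follows.
\begin{itemize}
\item[(i)] Motzkin numbers: $N(k)=2k+\frac12\log_2k+O(1)$.
\item[(ii)] Fine numbers: $N(k)=ck+\dfrac{2\log k}{\log(8c/(1+c))}+O(1)$, where $c\approx0.533$ is the positive root of $(8c)^c=\frac98(1+c)^{1+c}$.
\item[(iii)] Central Delannoy numbers: $N(k)\sim(3\sqrt2-4)k/8$.
\item[(iv)] Domb numbers: $N(k)\sim k/3$.
\item[(v)] Numbers of tree-like polyhexes: $N(k)\sim k/(e^\tau-1)$. Here $\tau\in(0,\log5)$ is the first sign change of the analytic solution $\phi$ of
\[
tw(t)=\int_0^t\phi(s)w(t-s)\,ds,\qquad w(t)=\sqrt{(1-e^{-t})(5e^{-t}-1)}.
\]
\end{itemize}
\end{theo}

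For $n\ge1$, the five sequences have the following moment representations:
\begin{align*}
\text{Motzkin:}\quad&\frac1{2\pi}\int_{-1}^3s^n\sqrt{(3-s)(1+s)}\,ds,\\
\text{Fine:}\quad&\frac34\Bigl(-\frac12\Bigr)^n+\frac1{2\pi}\int_0^4s^n\frac{\sqrt{s(4-s)}}{1+2s}\,ds,\\
\text{Delannoy:}\quad&\frac1\pi\int_{3-2\sqrt2}^{3+2\sqrt2}\frac{s^n\,ds}{\sqrt{6s-s^2-1}},\\
\text{Domb:}\quad&\frac2{\pi^2}\int_0^4s^{2n-1}\sqrt{16-s^2}\ \Re Z\Bigl(\frac{(16-s^2)^3}{108s^4}\Bigr)ds,\\
\text{polyhexes:}\quad&\frac1{2\pi}\int_1^5s^{n-1}\sqrt{(5-s)(s-1)}\,ds.
\end{align*}
Here $Z(u)={}_3F_2(\frac12,\frac12,\frac12;\frac56,\frac76;u)$. The formula for the Domb numbers is due to Borwein, Straub, Wan and Zudilin \cite{bswz}. The others are standard, and follow from the generating functions by Stieltjes inversion.

Write $x=e^{-t}$ and $y=e^t-1$. The integral over $s>0$ takes the form $f(n)$, where $f(z)$ is a positive constant times $R^z\widehat w(z)$, with the data below.
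\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|l|c|c}
&$R$&$w(t)$&$\alpha$&$t_0$\\\hline
Motzkin&$3$&$x^{3/2}(1-x)^{1/2}(1+y/4)^{1/2}$&$3/2$&$\infty$\\
Fine&$4$&$x^{1/2}(1-x)^{1/2}(1+y/9)^{-1}$&$3/2$&$\infty$\\
Delannoy&$3+2\sqrt2$&$x(1-x)^{-1/2}(x-R^{-2})_+^{-1/2}$&$1/2$&$2\log R$\\
Domb&$16$&$(1-x)^{1/2}\Re Z\bigl(4(1-x)^3/(27x^2)\bigr)$&$3/2$&$\log4$\\
polyhexes&$5$&$(1-x)^{1/2}(5x-1)_+^{1/2}$&$3/2$&$\log5$
\end{tabular}
\end{center}
In each case $w$ has three properties.
\begin{itemize}
\item On $(0,t_0)$ we have $w=t^{\alpha-1}h(t)$, with $h$ analytic on $[0,t_0)$ and $h(0)>0$.
\item Near a finite $t_0$ we have $w=h_1+(t_0-t)_+^{\alpha-1}h_2$, with $h_1,h_2$ analytic.
\item Elsewhere $w$ is smooth, and its derivatives grow at most exponentially at infinity.
\end{itemize}
For the Domb numbers, these hold because $Z$ has a regular singularity at infinity, and near $1$ it has the form $Z_1(u)+(1-u)^{1/2}Z_2(u)$ with $Z_1,Z_2$ real analytic.

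We say that a distribution is continuous, or analytic, on $[0,t_0)$ if its restriction to $(-\infty,t_0)$ is a function that vanishes for $t<0$ and has this property on $[0,t_0)$. We shall use the following observation. Suppose that $\widehat g\in\mathcal P$ tends to $0$ uniformly as $\Re z\to\infty$, and that $g$ is continuous on $[0,t_0)$. Then a convergent power series $\sum_{j\ge1}c_j\widehat g^{\,j}$ is the transform of a distribution equal to $\sum c_jg^{*j}$ on $[0,t_0)$. Indeed, the first series converges uniformly in a half-plane, and a convolution on $[0,T]$ depends only on its factors on $[0,T]$. If $|g|\le M$ there, then $|g^{*j}(t)|\le M^j|t|^{j-1}/(j-1)!$. Using this bound on a convex complex neighbourhood of $[0,T]$, we see that the sum is analytic when $g$ is.

\begin{lemm}\label{levy}
In each of the five cases, $z^\alpha\widehat w(z)\to\Gamma(\alpha)h(0)$ uniformly as $\Re z\to\infty$. We have $-\widehat w'/\widehat w=\widehat\phi\in\mathcal P$, where $\phi$ is analytic on $[0,t_0)$ and $\phi(0)=\alpha$. In particular, $tw=\phi*w$, and $[\log f]''$ is the transform of $\Psi=t\phi$.
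\end{lemm}

The identity $tw=\phi*w$ is familiar from the theory of infinitely divisible distributions \cite{svh}.

\begin{proof}
Split $w$ by a smooth partition of unity. We estimate each singular piece trivially within distance $1/|z|$ of its singularity, and integrate by parts on the rest. The piece at $0$, after subtraction of $h(0)t^{\alpha-1}$, contributes $O(|z|^{-\alpha-1})$. The singular piece at $t_0$ contributes $O(|z|^{-\alpha}e^{-t_0\Re z/2})$, and the smooth remainder contributes $O(|z|^{-2})$. This proves the first assertion.

Write $z^\alpha\widehat w=\Gamma(\alpha)h(0)(1+\widehat g)$. The left side is the transform of the derivative of order $\alpha+1/2$ of $(\pi t)^{-1/2}*w$. On $[0,t_0)$ this convolution equals the analytic function
\[
\pi^{-1/2}t^{\alpha-1/2}\int_0^1(1-s)^{-1/2}s^{\alpha-1}h(ts)\,ds.
\]
Its derivative of order $\alpha+1/2$, as a distribution, is $\Gamma(\alpha)h(0)$ times the unit mass at $0$, plus an analytic function. So $g$ is analytic on $[0,t_0)$. Differentiating $\log\widehat w$, we get $\phi=\alpha+t\sum_{j\ge1}(-1)^{j-1}g^{*j}/j$ on that interval.
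\end{proof}

We consider first the Motzkin and Fine numbers, whose thresholds come from the contribution of $s<0$.

\begin{proof}[Proof of Theorem \ref{five} (i) and (ii)]
We claim that $\phi>0$ on $[0,\log3]$. Write $w=w_0(1+\theta y)^{-\gamma}$, where $w_0=x^p(1-x)^{1/2}$ and $(p,\gamma,\theta)$ is $(\frac32,-\frac12,\frac14)$ or $(\frac12,1,\frac19)$. Taking transforms, which are beta integrals, we find that
\[
w_0y^j=w_0*\Bigl(\frac{(3/2)_j}{(j-1)!}x^{p-1}y^{j-1}\Bigr)\qquad(j\ge1).
\]
By the binomial series, $\widehat w=\widehat w_0(1+\widehat g)$, where for $\theta y<1$,
\[
g=-\tfrac32\gamma\theta\,x^{p-1}\,{}_2F_1(\gamma+1,\tfrac52;2;-\theta y).
\]
The hypergeometric factor lies in $(0,1]$. For $\gamma=1$ it equals $(1+\theta y)^{-5/2}$, and for $\gamma=-\frac12$ Euler's integral expresses it as an average of $(1+s\theta y)^{-5/2}$ over $0<s<1$. Hence $|g|\le x^{p-1}/5$ on $[0,\log3]$. Since $\widehat w_0=\mathrm B(z+p,\frac32)$, we obtain on this interval
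\[
\phi=x^p\frac{1-x^{3/2}}{1-x}+t\sum_{j\ge1}\frac{(-1)^{j-1}}jg^{*j}\ge x^p\bigl(1-e^t(e^{t/5}-1)\bigr)>0,
\]
because $3(3^{1/5}-1)<1$. This proves the claim.

Now $a_n=f(n)(1+(-1)^n\epsilon_n)$, where $\epsilon_n>0$ and $\epsilon_n\asymp n^\nu\rho^n$. Here $(\nu,\rho)=(0,\frac13)$ for the Motzkin numbers, and $(\nu,\rho)=(\frac32,\frac18)$ for the Fine numbers. Thus $\delta_2(n)\to0$, and $\delta_k(n)=P+(-1)^nQ$, where
\[
P=(-1)^k\Delta^k\log f(n),\qquad Q=\sum_{j=0}^k\binom kj\bigl|\log(1+(-1)^{n+j}\epsilon_{n+j})\bigr|.
\]
Fix $c'>1/2$, and let $k$ be large and $n\ge c'k$. Then $Q\asymp n^\nu\rho^n(1+\rho)^k$, and $P\asymp\mathrm B(n,k)$ by Corollary \ref{size}. By Stirling's formula,
\[
P/Q\asymp k^{-1/2}n^{-\nu}e^{k\Theta(n/k)},\qquad\Theta(s)=\log\frac{(s/\rho)^s}{(1+s)^{1+s}(1+\rho)}.
\]
The function $\Theta$ is strictly convex, negative at $0$, and tends to infinity. So it has a unique positive zero $c$, and $\Theta'(c)=\log(c/(\rho(1+c)))>0$. For $\rho=\frac13$ we have $c=2$ and $\Theta'(c)=\log2$. For $\rho=\frac18$ we have $\Theta(1/2)<0$, so $c>1/2$. In both cases we may take $c'<c$.

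By convexity $k\Theta(n/k)\ge\Theta'(c)(n-ck)$, with equality up to $o(1)$ when $n-ck=O(\log k)$. Let
\[
n_k=ck+\frac{\nu+1/2}{\Theta'(c)}\log k.
\]
For a sufficiently large constant $C$, it follows that $P>Q$ for all $n\ge n_k+C$, and $P<Q$ for $n_k-C-2\le n\le n_k-C$. The latter range contains an odd integer. By \eqref{top}, $N(k-1)=n_k+O(1)$.
\end{proof}

For the other three sequences $a_n=f(n)$, and by Theorem \ref{crit} it remains to locate $\tau$. In the next two cases we do so with the recurrence.

\begin{proof}[Proof of Theorem \ref{five} (iii) and (iv)]
We show that $\tau=t_0$. The recurrences are, respectively,
\begin{align*}
(z+1)f(z+1)&=3(2z+1)f(z)-zf(z-1),\\
(z+1)^3f(z+1)&=2(2z+1)(5z^2+5z+2)f(z)-64z^3f(z-1).
\end{align*}
They hold at the large integers, and hence in a half-plane, by Carlson's theorem applied after division by $R^z$. Let $d=2\alpha$, $\rho=e^{-t_0}$ and $\omega=1/(4z^2-1)$. Define $\eta$ by
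\[
\frac{f(z+1)}{f(z)}=R\Bigl(\frac{z+1/2}{z+1}\Bigr)^d(1-\eta(z)).
\]
By Lemma \ref{levy}, $\eta\to0$ uniformly as $\Re z\to\infty$, and $-\log(1-\eta)=\widehat Y$, where
\begin{equation}\label{Y}
tY=(1-e^{-t})\phi-d(e^{-t/2}-e^{-t})
\end{equation}
and $Y$ is continuous on $[0,t_0)$. So $\eta=\widehat E$, with $E$ continuous on $[0,t_0)$ and $Y=\sum_{j\ge1}E^{*j}/j$ there. The recurrences become
\[
\eta(z)=q(z)+\rho(1+\omega)^d\frac{\eta(z-1)}{1-\eta(z-1)},
\]
where, respectively,
\[
q=\rho\omega,\qquad q=\frac3{16(z-1/2)(z+1/2)^2}+\frac34\omega^2+\frac14\omega^3.
\]
Since $\omega$ is the transform of $\frac12\sinh(t/2)$, we have $q=\widehat Q$ and $\rho(1+\omega)^d=\rho+\widehat P$, with $P$ and $Q$ continuous on $[0,\infty)$ and positive for $t>0$. Therefore, on $[0,t_0)$,
\begin{equation}\label{volt}
(1-\rho e^t)E=Q+\rho e^t\sum_{j\ge2}E^{*j}+P*\Bigl(e^t\sum_{j\ge1}E^{*j}\Bigr).
\end{equation}

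Fix $T<t_0$, let $|E|\le M$ on $[0,T]$, and put $E_-=\max(-E,0)$. A negative product has a negative factor, so for $j\ge2$ and $t\le T$,
\[
E^{*j}(t)\ge-\frac{jM^{j-1}T^{j-2}}{(j-2)!}\int_0^tE_-.
\]
As $1-\rho e^T>0$, equation \eqref{volt} gives $E_-(t)\le C\int_0^tE_-$ on $[0,T]$. By Gronwall's inequality, $E\ge0$. Using \eqref{volt} again, we get
\[
Y\ge E\ge\frac Q{1-e^{t-t_0}}.
\]
By \eqref{Y}, the function $\phi$ is positive on $[0,t_0)$ and is not integrable at $t_0$. A nonnegative distribution is a locally finite measure, so $\Psi=t\phi$ cannot be nonnegative in a neighbourhood of $t_0$. Hence $\tau=t_0$. Theorem \ref{crit} (iii) gives the slopes $1/(R^2-1)=(3\sqrt2-4)/8$ and $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five} (v)]
The function $\phi$ is analytic on $[0,t_0)$ and $\phi(0)=3/2$. So $\tau>0$, and $\phi$ vanishes on no subinterval. Suppose that $\phi\ge0$ on $[0,t_0)$. Then, for a small fixed $\epsilon>0$ and $\epsilon<t<t_0$,
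\[
tw(t)\ge\int_0^\epsilon\phi(s)w(t-s)\,ds.
\]
As $t\to t_0$, the left side tends to zero and the right side has a positive limit, which is impossible. Thus $\tau<t_0=\log5$, and Theorem \ref{crit} (iii) applies.
\end{proof}

We close with two questions that our results leave open. The first is whether the constant $\tau$ for the tree-like polyhexes has a closed form. The second is to find the next term of $N(k)$ in cases (iii)--(v) of Theorem \ref{five}.

\end{document}
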